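\documentclass{article}
\usepackage{amssymb,amsthm,mathtools,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}^{\mathrm{UT}}}
\newcommand{\rH}{\mathrm{H^{KPZ}}}
\newcommand{\HH}{\mathbb{H}_L}
\newcommand{\dL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\FT}{\mathrm{T}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\renewcommand{\Re}{\operatorname{Re}}
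\renewcommand{\Im}{\operatorname{Im}}

\title{A probabilistic derivation of the upper tail field\\ of the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Zhang showed that the narrow-wedge KPZ fixed point, conditioned to be very high at one point, has a local limit near that point, called the upper tail field. They analyzed a multi-time distribution formula and its derivatives. We give a short probabilistic proof of their theorem, for both forms of conditioning, from the Tracy-Widom tails, the Brownian Gibbs property and basic properties of the directed landscape. The limit turns out to be an exponential tilt of the KPZ fixed point started from a two-sided Brownian motion minus $2|x|$. The main observation is that, outside a negligible event, the height profile has an increasing density with respect to a Gaussian measure, so that its one-point tail determines its whole limiting law. The multi-time formula is used only at the end, to match this description of the limit with the original contour integrals.
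\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $\rH(x,t)$ be the KPZ fixed point \cite{MQR} started from a narrow wedge at the origin. This field is the scaling limit of many growth models, and it is a marginal of the directed landscape \cite{DOV,NQR}. We are concerned with its shape near $(0,1)$ when $\rH(0,1)$ is conditioned to reach a large level $L$.

Liu and Wang \cite{LW} found that the conditioned field before time $1$ is described by two Brownian bridges. Liu and Zhang \cite{LZ} then found a nontrivial limit, the upper tail field, in a window around $(0,1)$ of size $L^{-1}$ in space, $L^{-3/2}$ in time and $L^{-1/2}$ in height. Both papers start from the multi-time formula of \cite{Liu}. Exact formulas have since been used to study the geodesic in the same window \cite{LMT}, and the field at the edge of the region affected by the conditioning \cite{LLY}.

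There is also a probabilistic approach to the upper tail, based on the Brownian Gibbs property \cite{CH}. Ganguly and Hegde \cite{GH} showed that the conditioned profile at time $1$ is close to a tent whose sides are tangent to the parabola $-x^2$. Ganguly, Hegde and Zhang \cite{GHZ} used comparisons with Brownian bridges to estimate ratios of tail probabilities and to find the limit of the geodesic. The law of the upper tail field at time zero was obtained from the line ensemble point of view by Dauvergne, as reported in \cite[Remark 1.7]{LZ}. The purpose of this paper is to show that this approach gives the full space-time theorem of \cite{LZ} with little computation.

\subsection{Main results}

Let $\bB$ be a standard two-sided Brownian motion with $\bB(0)=0$, independent of the directed landscape $\dL$, and write $\bo=(0,0)$. For $s<0$ put
\begin{equation}\label{eq:tent}
\ft(y):=\bB(2y)-2|y|,\qquad
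\fh_s(\alpha,\tau):=\sup_{y\in\R}\{\ft(y)+\dL(y,s;\alpha,\tau)\},\quad \tau>s .
\end{equation}
Thus $\fh_s$ is the KPZ fixed point started from $\ft$ at time $s$. We define the field $\cH_0$ by
\begin{equation}\label{eq:def}
\E\big[\Phi(\cH_0)\big]=\E\Big[e^{\frac23 s+2\fh_s(\bo)}\,\Phi\big(\fh_s-\fh_s(\bo)\big)\Big]
\end{equation}
for every $s<0$ and every bounded measurable $\Phi$ which depends only on the values in a compact subset of $\R\times(s,\infty)$. We then set $\cH:=\cH_0+\mathcal E$, where $\mathcal E$ is an independent exponential variable of rate $2$. In particular $\cH_0=\cH-\cH(\bo)$. Finally, let
\begin{equation}
\HH(\alpha,\tau):=\sqrt L\,\big(\rH(\alpha L^{-1},1+\tau L^{-3/2})-L\big).
\end{equation}

\begin{thm}\label{thm:main}
Formula \eqref{eq:def} defines a continuous random field on $\R^2$. For all $\hat\alpha,\hat\tau,\hat\beta\in\R$, the following limits hold as $L\to\infty$, for the finite-dimensional distributions in $(\alpha,\tau)\in\R^2$.
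\begin{enumerate}[(a)]
\item Given $\HH(\hat\alpha,\hat\tau)\ge\hat\beta$, the field $\HH(\alpha,\tau)$ converges to $\hat\beta+\cH(\alpha-\hat\alpha,\tau-\hat\tau)$.
\item Given $\HH(\hat\alpha,\hat\tau)=\hat\beta$, the field $\HH(\alpha,\tau)$ converges to $\hat\beta+\cH_0(\alpha-\hat\alpha,\tau-\hat\tau)$.
\end{enumerate}
\end{thm}

As in \cite{LZ}, in (b) one conditions on $\HH(\hat\alpha,\hat\tau)\in(\hat\beta,\hat\beta+\epsilon)$ and lets $\epsilon\downarrow0$ before $L\to\infty$. We prove (b) for both the upper and the lower limit in $\epsilon$. The two are in fact equal, see Remark \ref{rmk:eps}.

\begin{rmk}
The proof gives more. In (a), the convergence holds in total variation on every compact subset of $\R^2$. Also, the case $\Phi=1$ of \eqref{eq:def} reads $\E e^{2\fh_s(\bo)}=e^{-2s/3}$. This is a continuum analogue of an identity of Rains \cite{Rains} (see also \cite{EJS}), and we obtain it as a by-product.
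\end{rmk}

Theorem \ref{thm:main} is proved in Section \ref{sec:thm}.

\bigskip

In \cite{LZ} the limit is defined by a series of contour integrals. The next proposition says that the two definitions agree, so that Theorem \ref{thm:main} recovers \cite[Theorem 1.1]{LZ} in full.

\begin{prop}\label{prop:formula}
The joint tail probabilities of $\cH$ are those of \cite[Definition 2.4]{LZ}.
\end{prop}

We recall that definition and prove Proposition \ref{prop:formula} in Section \ref{sec:formula}. No result of \cite{LZ} is assumed there or elsewhere.

\subsection{Upper tail estimate on a compact set}

Fix $\hat\alpha,\hat\tau,\hat\beta$, and set
\begin{equation}
N:=L^{3/2},\qquad h_N(\alpha,\tau):=\HH(\hat\alpha+\alpha,\hat\tau+\tau)-\hat\beta,\qquad
p_N:=\prob(h_N(\bo)\ge0),\qquad \Q_N:=p_N^{-1}\,\prob .
\end{equation}
We write $\Q_N[\,\cdot\,;A]$ for the integral over an event $A$. The restriction of $\Q_N$ to $\{h_N(\bo)\ge0\}$ is the conditional law in Theorem \ref{thm:main} (a). Unlike that law, $\Q_N$ keeps the product structure between the past and the future of the landscape. Both parts of the theorem will be deduced from the following estimate, in which $\cC(\Lambda)$ is the space of continuous functions on $\Lambda$.

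\begin{prop}\label{prop:main}
Let $s<0$, $\beta\in\R$, and let $\Lambda\subset\R\times(s,\infty)$ be a compact set containing $\bo$. As $N\to\infty$,
\begin{equation}\label{eq:main}
\Q_N\big[\Phi(h_N);\,h_N(\bo)\ge\beta\big]\to
\int_\R 2e^{\frac23 s-2b}\,\E\big[\Phi(b+\fh_s);\,b+\fh_s(\bo)\ge\beta\big]\,\rd b
\end{equation}
uniformly over measurable $\Phi:\cC(\Lambda)\to[0,1]$.
\end{prop}

Proposition \ref{prop:main} is proved in Section \ref{sec:prop}.

\subsection{Strategies and structure of the proofs}

We look at the profile at one time $s$, earlier than all points of interest. By the Gibbs property, its law on a bounded interval has, outside a negligible event, an increasing density with respect to a Gaussian measure. This measure converges to the law of $b+\ft$, with $b$ weighted by $2e^{2s/3-2b}\rd b$. By the Tracy-Widom tail, the average of the density over profiles of height at least $b$ at the origin tends to $1$, for every $b$. Monotonicity then forces the density itself to tend to $1$. Running the independent landscape after time $s$ gives part (a). The same monotonicity allows us to raise the profile, and with it the whole field, by any $\delta\in[0,1]$ at a cost of about $e^{-2\delta}$. Averaging over $\delta$ gives part (b). Such a passage from (a) to (b) was left as a heuristic in \cite[Remark 1.3]{LZ}.

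In \cite{LZ}, the asymptotics of the multi-time series have to be supplemented by asymptotics of its derivatives, by the smoothness of the limit, by a second steepest descent analysis and a consistency argument to show that the limit is a random field, and by a computation of joint densities to show that $\cH(\bo)$ is independent of $\cH_0$. None of these steps is needed here.

Section \ref{sec:prelim} lists the known facts that we use and derives two tail bounds. Sections \ref{sec:prop} and \ref{sec:thm} prove Theorem \ref{thm:main} without any multipoint formula. Section \ref{sec:formula} translates \eqref{eq:def} into contour integrals. It uses the formula of \cite{Liu} and one application of Laplace's method, which is a condensed form of the leading order computation in \cite[Section 3]{LZ}.

\section{The directed landscape and two tail bounds}\label{sec:prelim}

\subsection{Known facts}

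\begin{enumerate}[(F1)]
\item \emph{Tracy-Widom tails} (\cite{TW,BBD}, see also \cite[(2.2)]{LW}). The GUE Tracy-Widom distribution function $F$ has a bounded continuous density, and as $r\to\infty$,
\[
1-F(r)\sim\frac{e^{-\frac43r^{3/2}}}{16\pi r^{3/2}},\qquad \frac{F'(r)}{1-F(r)}\sim2\sqrt r,\qquad \log F(-r)\sim-\frac{r^3}{12}.
\]

\item \emph{The directed landscape} (\cite[Definition 10.1, Lemma 10.2]{DOV}, \cite[Corollary 4.2]{NQR}). The field $\dL$ is continuous, and its law is invariant under translations and under the $1:2:3$ scaling. For $r<s<t$ we have $\dL(x,r;z,t)=\max_y\{\dL(x,r;y,s)+\dL(y,s;z,t)\}$, and the parts of $\dL$ before and after time $s$ are independent. The variable $t^{-1/3}(\dL(0,0;x,t)+x^2/t)$ has distribution function $F$, and $\rH$ has the law of $\dL(0,0;\cdot,\cdot)$.

\item \emph{A global bound} (\cite[Corollary 10.7]{DOV}). There is a random $\xi\ge0$ with $\prob(\xi>a)\le Ce^{-ca^{3/2}}$ such that, for all $u=(y,s;x,s+t)$ with $t>0$,
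\[
\big|\dL(u)+(x-y)^2/t\big|\le\xi\,t^{1/3}\log^{4/3}\big(2(\|u\|+2)/t\big)\log^{2/3}(\|u\|+2).
\]

\item \emph{The Brownian Gibbs property} (\cite[Theorem 3.1]{CH}, after scaling). Fix $x$ and $r<s$, and let $X=\dL(x,r;\cdot,s)$. On an enlarged probability space there is a continuous random function $Y<X$, the second curve of the line ensemble, with the following property. For every bounded open interval $I$, given $Y$ and $X|_{\R\setminus I}$, the function $X|_I$ is a Brownian bridge of variance $2$ per unit length between the given endpoint values, conditioned to stay above $Y$.
\end{enumerate}

\subsection{Some inequalities}

By (F2) we may take
\begin{equation}
h_N(\alpha,\tau)=\dL(-\hat\alpha,-N-\hat\tau;\alpha,\tau)-N-\hat\beta .
\end{equation}
Fix $s$ and $\Lambda$ as in Proposition \ref{prop:main}, and let $X_N:=h_N(\cdot,s)$. Then $X_N$ is independent of $\dL(\cdot,s;\cdot,\cdot)$, and
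\begin{equation}\label{eq:composition}
h_N(q)=\sup_{y\in\R}\{X_N(y)+\dL(y,s;q)\},\qquad q\in\R\times(s,\infty).
\end{equation}
From now on $N$ is large. Constants $c,C>0$ may depend on $\hat\alpha,\hat\tau,\hat\beta,s$ and $\Lambda$. Put $\psi(b):=e^{-b}+e^{-3b}$.

\begin{lm}\label{lm:onepoint}
Fix $\tau\in\R$.
\begin{enumerate}[(a)]
\item For fixed $\alpha$ and $b$, we have $\Q_N(h_N(\alpha,\tau)\ge b)\to e^{\frac23\tau-2b}$.
\item $\lim_{N\to\infty}\lim_{\epsilon\downarrow0}\epsilon^{-1}\Q_N(0<h_N(\bo)<\epsilon)=2$.
\item For large $N$, we have $\Q_N(h_N(\alpha,\tau)\ge b)\le C_\tau\psi(b)$ for all $\alpha,b\in\R$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $t=N+\hat\tau+\tau$ and $r=t^{-1/3}(N+\hat\beta+b)+t^{-4/3}(\hat\alpha+\alpha)^2$. Then
\begin{equation}\label{eq:onepoint}
\prob(h_N(\alpha,\tau)\ge b)=1-F(r),\qquad
\lambda(b):=-\partial_b\log\prob(h_N(\alpha,\tau)\ge b)=t^{-1/3}\frac{F'(r)}{1-F(r)}.
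\end{equation}
For fixed $\alpha,b$ we have $\frac43r^{3/2}=\frac43N+2(\hat\beta+b)-\frac23(\hat\tau+\tau)+o(1)$. So (F1) gives (a), and it gives $\lambda(0)\to2$, which implies (b). In (c) the probability is largest at $\alpha=-\hat\alpha$. For this $\alpha$ and large $N$, (F1) shows that $\lambda\le3$ on $(-\infty,0]$ and $\lambda\ge1$ on $[0,\infty)$. Integrate from $0$ to $b$ and use (a) at $b=0$.
\end{proof}

The two terms in \eqref{eq:composition} are controlled by
\begin{equation}
S_N:=\sup_{y\in\R}\{X_N(y)-|y|\},\qquad R:=\sup_{y\in\R,\,q\in\Lambda}\{\dL(y,s;q)+2|y|\}.
\end{equation}

\begin{lm}\label{lm:sup}
For all $b\in\R$, each of $\Q_N(S_N\ge b)$, $\E\psi(b-R)$ and $\Q_N(S_N+R\ge b)$ is at most $C\psi(b)$.
\end{lm}

\begin{proof}
For $k\in\mathbb Z$ let $y_k$ be the leftmost maximizer of $X_N$ on $[k,k+1]$. By \eqref{eq:composition} we have $h_N(k,s+1)\ge X_N(y_k)+\dL(y_k,s;k,s+1)$. Given $X_N$, the last term is nonnegative with probability at least $1-F(1)$. Hence $\Q_N(X_N(y_k)\ge b)\le C\psi(b)$ by Lemma \ref{lm:onepoint} (c), and
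\[
\Q_N(S_N\ge b)\le\sum_{k\in\mathbb Z}C\psi(b+|k|-2)\le C\psi(b).
\]
Next, (F3) and Young's inequality give $R\le C+\sup_y\{C\xi(1+|y|^{2/5})-cy^2\}\le C(1+\xi^{5/4})$. Since $5/4<3/2$, both $\E e^{R}$ and $\E e^{3R}$ are finite, which is the second bound. The third follows from the first two by independence.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

\subsection{An increasing density}

Fix $M\ge1$, and let $G_N$ be the restriction of $X_N$ to $[-M,M]$. We use two infinite measures on $\cC([-M,M])$. Let $W$ be the law of $b+\bB(2\,\cdot)$ under $\rd b\otimes\prob$. It is invariant under adding constants. Let $\nu$ be the law of $b+\ft$ under
\begin{equation}
\Q_\infty:=2e^{\frac23s-2b}\,\rd b\otimes\prob .
\end{equation}
By the Cameron-Martin formula, $\nu=wW$ with $w(g)=2e^{\frac23s-2M}e^{-g(M)-g(-M)}$. Put $\theta=1+N^{-1/4}$, and
\begin{equation}\label{eq:wN}
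\nu_N:=w_NW,\qquad w_N(g):=2e^{\frac23s-2M}\prod_\pm\exp\Big(-\theta g(\pm M)-\frac{g(\pm M)^2}{4N}\Big).
\end{equation}
Then $w_N\to w$ pointwise and $w_N\le C_M(w+w^2)$. For every $\beta$, both $w$ and $w^2$ are $W$-integrable over $\{\max g\ge\beta\}$: integrate over $b$ first, and use the exponential moments of $\max_{|y|\le M}|\bB(2y)|$. Therefore
\begin{equation}\label{eq:nuN}
|\nu_N-\nu|(\max g\ge\beta)\to0,\qquad\text{and}\qquad \nu(\max g\ge\beta)=C_Me^{-2\beta}.
\end{equation}

For $g\in\cC([-M,M])$, let $\tilde g$ be the continuous extension of $g$ to $\R$ which is affine on $\pm[M,M+N]$ and vanishes for $|y|\ge M+N$. Let $\phi$ be this extension of the constant function $1$. Finally, set
\[
x_\pm:=X_N(\pm(M+N)),\qquad \Omega_N:=\{x_-\ge-2\theta N,\ x_+\ge-2\theta N\}.
\]
A functional $D$ is called increasing if $D(g)\le D(g')$ whenever $g\le g'$ pointwise. The next lemma is our only use of the Gibbs property. The points $\pm(M+N)$ are essentially the tangency points of \cite{GH}, and conditioning on the two side bridges is a device found in \cite{Ham}.

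\begin{lm}\label{lm:gibbs}
\begin{enumerate}[(a)]
\item $\Q_N(\Omega_N^c)\to0$.
\item $\Q_N(G_N\in\rd g,\,\Omega_N)=D_N(g)\,\nu_N(\rd g)$ for an increasing functional $D_N$ with values in $[0,\infty]$.
\item For $\delta\ge0$ and measurable $\Psi:\cC(\R)\to[0,\infty)$,
\[
\E\,\Psi(X_N)\ge\E\Big[\Psi(X_N+\delta\phi)\,\frac{w_N(G_N+\delta)}{w_N(G_N)};\ \Omega_N\Big].
\]
\end{enumerate}
\end{lm}

\begin{proof}
By \eqref{eq:onepoint}, $\prob(x_\pm<-2\theta N)=F(r)$ with $r\sim-2N^{5/12}$. By (F1) this is at most $e^{-cN^{5/4}}$, while $p_N=e^{-\frac43N+o(N)}$. This proves (a).

Apply (F4) to $X_N$ on $(-M-N,M+N)$, and let $Z=X_N-\widetilde{G_N}$. Note that $x_\pm$ are functions of $Z$. If $X_N$ were an unconditioned bridge from $x_-$ to $x_+$ on this interval, then $Z$ and $G_N$ would be independent, by the Markov property. Hence, given $(Y,Z)$, the law of $G_N$ has a $W$-density proportional to
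\[
\one\{Z+\tilde g>Y\}\prod_\pm\exp\Big(-\frac{(g(\pm M)-x_\pm)^2}{4N}\Big).
\]
Write this conditional density as $J(g)w_N(g)$. Then $J(g)$ is proportional to
\[
\one\{Z+\tilde g>Y\}\prod_\pm\exp\Big(\Big(\theta+\frac{x_\pm}{2N}\Big)g(\pm M)\Big),
\]
which is increasing in $g$ on the event $\Omega_N$. So (b) holds with $D_N(g)=\Q_N[J(g);\Omega_N]$. On $\Omega_N$ we also have, after substituting $g+\delta$ for $g$,
\[
\E[\Psi(X_N)\mid Y,Z]=\int\Psi(Z+\tilde g+\delta\phi)\,J(g+\delta)\,w_N(g+\delta)\,W(\rd g).
\]
Use $J(g+\delta)\ge J(g)$ and integrate over $\Omega_N$ to get (c).
\end{proof}

\subsection{The limit at a fixed time}

\begin{lm}\label{lm:fixed}
Let $\mu_N$ be the law of $G_N$ under $\Q_N$. Then $|\mu_N-\nu|(\max g\ge\beta)\to0$ for every $\beta\in\R$.
\end{lm}

\begin{proof}
By Lemma \ref{lm:gibbs} (a) and (b), we may replace $\mu_N$ by the smaller measure $D_N\nu_N$. Lemma \ref{lm:onepoint} (a) says that
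\begin{equation}\label{eq:mass}
\mu_N(g(0)\ge b)\to e^{\frac23s-2b}=\nu(g(0)\ge b),\qquad b\in\R.
\end{equation}
View a real number $K<b$ as a constant function. Since $D_N$ is increasing,
\[
D_N(K)\le\frac{\mu_N(g(0)\ge b)}{\nu_N(g(0)\ge b,\ \min g\ge K)}\longrightarrow\frac1{\prob\big(\min_{[-M,M]}\ft\ge K-b\big)}
\]
by \eqref{eq:nuN} and \eqref{eq:mass}. Letting $b\to\infty$ gives $\limsup_ND_N(K)\le1$. Thus $D_N\le1+o(1)$ uniformly on $\{\max g\le K\}$. Also $\mu_N(\max g>K)\le C\psi(K-M)$ by Lemma \ref{lm:sup}, which tends to $0$ as $K\to\infty$. Together with \eqref{eq:nuN}, these two bounds show that the positive part of $\mu_N-\nu$ satisfies
\[
(\mu_N-\nu)^+(\max g\ge\beta)\to0\qquad\text{for every }\beta .
\]
By \eqref{eq:mass}, it follows that $(\mu_N-\nu)^-(g(0)\ge b)\to0$ for every $b$. On the remaining set $\{\max g\ge\beta,\ g(0)<b\}$ we use $(\mu_N-\nu)^-\le\nu$. The $\nu$-measure of this set is finite and decreases to $0$ as $b\to-\infty$.
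\end{proof}

\subsection{From a fixed time to space-time}

Under $\Q_\infty$ put $X_\infty=b+\ft$ and $h_\infty=b+\fh_s$. Then \eqref{eq:composition} holds for $N=\infty$ as well, and the right side of \eqref{eq:main} is $\Q_\infty[\Phi(h_\infty);h_\infty(\bo)\ge\beta]$. For $N\le\infty$, let $h_N^M\le h_N$ be the field obtained by restricting the supremum in \eqref{eq:composition} to $|y|\le M$. All fields are now regarded as functions on $\Lambda$.

The field $h_N^M$ is a function of $G_N$ and of the landscape after time $s$, and $h_N^M(\bo)\ge\beta$ implies $\max G_N\ge\beta-R$. Conditioning on that part of the landscape gives
\begin{equation}\label{eq:trunc}
\Big|\Q_N\big[\Phi(h_N^M);h_N^M(\bo)\ge\beta\big]-\Q_\infty\big[\Phi(h_\infty^M);h_\infty^M(\bo)\ge\beta\big]\Big|
\le\E\big[\,|\mu_N-\nu|(\max g\ge\beta-R)\big]\to0 .
\end{equation}
Here we used Lemma \ref{lm:fixed} and dominated convergence. The dominating function is $C_M\psi(\beta-R)$, by Lemma \ref{lm:sup} and \eqref{eq:nuN}. To finish the proof, it suffices to show that
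\begin{equation}\label{eq:local}
\lim_{M\to\infty}\Q_\infty\big(h_\infty(\bo)\ge\beta,\ h_\infty\ne h_\infty^M\big)=0,\qquad
\lim_{M\to\infty}\limsup_{N\to\infty}\Q_N\big(h_N(\bo)\ge\beta,\ h_N\ne h_N^M\big)=0 .
\end{equation}

Almost surely $\ft$ is bounded above and $R<\infty$, so $h_\infty=h_\infty^M$ for all large $M$. In particular $h_\infty$ is continuous. Moreover, \eqref{eq:trunc} with $\Phi=1$, Lemma \ref{lm:onepoint} (a) and monotone convergence give $\Q_\infty(h_\infty(\bo)\ge\beta)\le e^{-2\beta}<\infty$. The first limit in \eqref{eq:local} follows.

For the second, let $M>2|\beta|$. The terms with $|y|>M$ in \eqref{eq:composition} are at most $S_N+R-M$. Hence
\[
\Q_N\big(h_N(\bo)\ge\beta,\ h_N\ne h_N^M\big)\le\Q_N(S_N+R\ge M/2)+\Q_N\Big(h_N^M(\bo)\ge\beta,\ \min_\Lambda h_N^M<-M/2\Big).
\]
By Lemma \ref{lm:sup}, \eqref{eq:trunc} and $h_\infty^1\le h_\infty^M\le h_\infty$, the upper limit of the right side as $N\to\infty$ is at most
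\[
C\psi(M/2)+\Q_\infty\Big(h_\infty(\bo)\ge\beta,\ \min_\Lambda h_\infty^1<-M/2\Big).
\]
This tends to $0$ as $M\to\infty$, and Proposition \ref{prop:main} is proved. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

\subsection{Proof of Theorem \ref{thm:main} (a)}

After the substitution $a=b+\fh_s(\bo)$, the right side of \eqref{eq:main} becomes
\[
\int_\beta^\infty2e^{-2a}\,\E\Big[e^{\frac23s+2\fh_s(\bo)}\,\Phi\big(a+\fh_s-\fh_s(\bo)\big)\Big]\,\rd a .
\]
Put $\bar h_N:=h_N-h_N(\bo)$. Taking $\beta=0$, we see that the right side of \eqref{eq:def} is the limit of $\E[\Phi(\bar h_N)\mid h_N(\bo)\ge0]$. It therefore equals $1$ for $\Phi=1$, and it does not depend on $s$. So \eqref{eq:def} gives consistent probability measures on the spaces $\cC([-k,k]^2)$, $k\ge1$, and these define a continuous field $\cH_0$ on $\R^2$. Proposition \ref{prop:main} now reads
\begin{equation}\label{eq:limit}
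\Q_N\big[\Phi(h_N);\,h_N(\bo)\ge\beta\big]\to\int_\beta^\infty2e^{-2a}\,\E\,\Phi(a+\cH_0)\,\rd a .
\end{equation}
For $\beta=0$ this says that, given $h_N(\bo)\ge0$, the field $h_N$ converges to $\cH$ in total variation on $\Lambda$. Since $s$ and $\Lambda$ are arbitrary, (a) follows. \qed

\subsection{Proof of Theorem \ref{thm:main} (b)}

Fix a Borel set $A\subset\cC(\Lambda)$ and $M\ge1$, and consider the event
\[
E_N:=\{\bar h_N\in A\}\cap\{h_N=h_N^M\}\cap\{\max G_N\le\sqrt N\}\cap\Omega_N .
\]
Let $\delta\in[0,1]$. Recall that $\phi\le1$, with equality on $[-M,M]$. So on $E_N$, replacing $X_N$ by $X_N+\delta\phi$ in \eqref{eq:composition} raises $h_N$ by exactly $\delta$ on all of $\Lambda$, and leaves $\bar h_N$ unchanged. On $E_N$ we also have $w_N(G_N+\delta)/w_N(G_N)\ge e^{-2\delta-4N^{-1/4}}$ by \eqref{eq:wN}. Apply Lemma \ref{lm:gibbs} (c) with the landscape after time $s$ held fixed. For every $\epsilon>0$ we get
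\[
\Q_N\big(\bar h_N\in A,\ 0<h_N(\bo)<\epsilon\big)\ge e^{-2\delta-4N^{-1/4}}\,\Q_N\big(E_N,\ 0<h_N(\bo)+\delta<\epsilon\big).
\]
Integrate over $\delta\in[0,1]$ and divide by $\epsilon$. By Fatou's lemma,
\[
\liminf_{\epsilon\downarrow0}\frac1\epsilon\,\Q_N\big(\bar h_N\in A,\ 0<h_N(\bo)<\epsilon\big)
\ge e^{-4N^{-1/4}}\,\Q_N\big[e^{2h_N(\bo)};\ E_N,\ -1<h_N(\bo)<0\big].
\]
Now let $N\to\infty$ and then $M\to\infty$. The last three conditions in $E_N$ can be dropped, by \eqref{eq:local}, Lemma \ref{lm:sup} and Lemma \ref{lm:gibbs} (a) respectively. By \eqref{eq:limit} with $\beta=-1$, the right side then tends to $2\,\prob(\cH_0\in A)$. Together with Lemma \ref{lm:onepoint} (b), this gives
\begin{equation}\label{eq:liminf}
\liminf_{N\to\infty}\liminf_{\epsilon\downarrow0}\prob\big(\bar h_N\in A\mid0<h_N(\bo)<\epsilon\big)\ge\prob(\cH_0\in A).
\end{equation}
Applying \eqref{eq:liminf} to the complement of $A$ gives the matching bound for the upper limits.

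It remains to pass from $\bar h_N$ to $h_N$. Given $q_1,\dots,q_m\in\Lambda$ and $\beta_1,\dots,\beta_m\in\R$, let $A_\eta$ be the set of $f$ with $f(q_\ell)\ge\beta_\ell-\eta$ for all $\ell$. When $0<h_N(\bo)<\eta$, we have
\[
\bar h_N\in A_0\ \Longrightarrow\ h_N\in A_0\ \Longrightarrow\ \bar h_N\in A_\eta .
\]
Also $A_\eta\downarrow A_0$ as $\eta\downarrow0$. So the upper and lower limits, as $\epsilon\downarrow0$, of $\prob(h_N\in A_0\mid0<h_N(\bo)<\epsilon)$ both converge to $\prob(\cH_0\in A_0)$. This proves (b). \qed

\section{Proof of Proposition \ref{prop:formula}}\label{sec:formula}

\subsection{The function $\FT$}

Let $q_\ell=(\alpha_\ell,\tau_\ell)$, $1\le\ell\le m$, be distinct points, listed by increasing time, and by increasing $\alpha_\ell$ at equal times. Let $\beta_1,\dots,\beta_m\in\R$. With $\alpha_0=\tau_0=\beta_0=0$, set
\[
f_\ell(\zeta):=\exp\Big(-\tfrac13(\tau_\ell-\tau_{\ell-1})\zeta^3+(\alpha_\ell-\alpha_{\ell-1})\zeta^2+(\beta_\ell-\beta_{\ell-1})\zeta\Big).
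\]
Let $\Gamma_\LL$ be the segment $[-1-\ii,-1+\ii]$ continued by rays in the directions $e^{\pm2\pi\ii/3}$, and let $\Gamma_\RR$ be $[1-\ii,1+\ii]$ continued by rays in the directions $e^{\pm\pi\ii/5}$. Both are oriented upward. We write $\rC(U;V)=\det[(u_i-v_j)^{-1}]$, and $\sqcup$ for the concatenation of vectors. The vectors $U^{(\ell)},V^{(\ell)}$ below have length $n_\ell$, and are empty for $\ell=m+1$. For $\ell\ge2$ put $a_\ell=(\ell-1)/m$. The symbol $\int^{(\ell)}$ means that each coordinate $u$ of $U^{(\ell)}$ and each coordinate $v$ of $V^{(\ell)}$ is integrated by
\[
\frac{1}{1-z_{\ell-1}}\Big(\int_{\Gamma_\LL-a_\ell}-\,z_{\ell-1}\int_{\Gamma_\LL+a_\ell}\Big)\frac{f_\ell(u)\,\rd u}{2\pi\ii}
\qquad\text{and}\qquad
\frac{1}{1-z_{\ell-1}}\Big(\int_{\Gamma_\RR+a_\ell}-\,z_{\ell-1}\int_{\Gamma_\RR-a_\ell}\Big)\frac{\rd v}{2\pi\ii f_\ell(v)}
\]
respectively. For $U^{(1)}\in\Gamma_\LL^{n_1}$ and $V^{(1)}\in\Gamma_\RR^{n_1}$ define
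\begin{multline}\label{eq:K}
\cK_{n_1}(U^{(1)};V^{(1)}):=(-1)^m\sum_{n_2,\dots,n_m\ge1}\ \prod_{\ell=1}^{m-1}\Bigg[\oint_{|z_\ell|=2}
\frac{(1-z_\ell)^{n_\ell}(1-z_\ell^{-1})^{n_{\ell+1}}}{(n_{\ell+1}!)^2}\,\frac{\rd z_\ell}{2\pi\ii z_\ell(1-z_\ell)}\int^{(\ell+1)}\Bigg]\\
\prod_{\ell=1}^m\rC\big(U^{(\ell)}\sqcup V^{(\ell+1)};V^{(\ell)}\sqcup U^{(\ell+1)}\big).
\end{multline}
The function of \cite[Definition 2.2]{LZ} is\footnote{The factor $(n_m!)^{-2}$ is omitted, by a misprint, from the displayed definition in the arXiv version of \cite{LZ}. It appears in the prelimit formula and in the case $m=2$ there.}
\begin{equation}
\FT:=2\,\cK_1(-1;1)\,f_1(-1)/f_1(1).
\end{equation}
The field of \cite[Definition 2.4]{LZ} is nonnegative at $\bo$, and its joint tail probabilities equal $\FT$ whenever $q_k=\bo$ and $\beta_k\ge0$ for some $k$. This determines its law. Take $\hat\alpha=\hat\tau=\hat\beta=0$. By \eqref{eq:limit}, we only have to check that
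\begin{equation}\label{eq:goal}
\Q_N\big(h_N(q_\ell)\ge\beta_\ell,\ 1\le\ell\le m\big)\to\FT .
\end{equation}

We will need one bound. For $\ell\ge2$, the ordering of the points makes $f_\ell$ integrable on the left contours and $1/f_\ell$ integrable on the right ones. Distinct contours are a positive distance apart. So by Hadamard's inequality, a determinant of size $n+n'$ in \eqref{eq:K} is at most $C^{n+n'}n^{n/2}(n')^{n'/2}$, where constants may now depend on the $q_\ell$ and $\beta_\ell$. As $\sum_nC^nn^n/(n!)^2<\infty$, the function $\cK_n$ is continuous and
\begin{equation}\label{eq:hadamard}
|\rC(V;U)\,\cK_n(U;V)|\le C^nn^n .
\end{equation}

\subsection{Identification of the limit}

Let $\sigma(\zeta)=\zeta-\zeta^3/3$. The formula of \cite{Liu}, at times $N+\tau_\ell$ and heights $N+\beta_\ell$, gives
\begin{equation}\label{eq:liu}
\prob\big(h_N(q_\ell)\ge\beta_\ell,\ 1\le\ell\le m\big)=\sum_{n\ge1}\frac1{(n!)^2}\int_{\Gamma_\LL^n}\int_{\Gamma_\RR^n}\rC(V;U)\,\cK_n(U;V)
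\prod_{i=1}^n\frac{e^{N\sigma(u_i)}f_1(u_i)}{e^{N\sigma(v_i)}f_1(v_i)}\frac{\rd u_i}{2\pi\ii}\frac{\rd v_i}{2\pi\ii}.
\end{equation}
To be precise, the published statement \cite[(2.4)]{LW} is for distinct times. It says that the same series, with $n=n_1,n_2,\dots,n_m$ all running from $0$, equals $-\prob(h_N(q_\ell)>\beta_\ell\text{ for }\ell<m,\ h_N(q_m)\le\beta_m)$. Its right contours have directions $e^{\pm\pi\ii/3}$, and the cubic decay allows us to turn them to $e^{\pm\pi\ii/5}$. We pass to \eqref{eq:liu} as in \cite{LZ}. A term with $n_\ell=0$ for some $\ell<m$ vanishes, since its integrand is $O(|z_\ell|^{-2})$ at infinity. The other terms with $n_m=0$ add up to minus the right side of \eqref{eq:liu} for the first $m-1$ points (to $-1$ if $m=1$), since their $z_{m-1}$-integral is $1$. So \eqref{eq:liu} follows by induction on $m$. If some times are equal, replace $\tau_\ell$ by $\tau_\ell+(\ell-1)\eta$ and let $\eta\downarrow0$. The left side converges because $h_N$ is continuous with atomless marginals, and the right side converges by dominated convergence.

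Only the factors $e^{N\sigma}$ in \eqref{eq:liu} depend on $N$. For $\zeta=\pm(1+x)+\ii y$ we have
\[
\pm\Re\sigma(\zeta)=\tfrac23+y^2+x\big(y^2-x-\tfrac13x^2\big).
\]
On $\Gamma_\LL\cup\Gamma_\RR$, either $x=0$, or $x>0$ and $|y|\ge1+x/\sqrt3$. In both cases the last term is nonnegative. With $N_0=1+|\tau_1|$, the function $e^{N_0\sigma}f_1$ is bounded on $\Gamma_\LL$ and its reciprocal is bounded on $\Gamma_\RR$. Therefore
\[
\left|\frac{e^{N\sigma(u)}f_1(u)}{e^{N\sigma(v)}f_1(v)}\right|\le Ce^{-\frac43N-(N-N_0)\left((\Im u)^2+(\Im v)^2\right)},\qquad u\in\Gamma_\LL,\ v\in\Gamma_\RR .
\]
By \eqref{eq:hadamard}, the terms with $n\ge2$ in \eqref{eq:liu} add up to $O(e^{-\frac83N})$. In the term $n=1$, parametrize the contours by $\sqrt N\,\Im u$ and $\sqrt N\,\Im v$. By dominated convergence, this term equals
\[
\frac{e^{-\frac43N}}{4\pi N}\Big(\rC(1;-1)\,\cK_1(-1;1)\frac{f_1(-1)}{f_1(1)}+o(1)\Big)=\frac{e^{-\frac43N}}{16\pi N}\,\big(\FT+o(1)\big).
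\]
Since $p_N\sim e^{-\frac43N}/(16\pi N)$ by (F1), we obtain \eqref{eq:goal}. \qed

\begin{rmk}\label{rmk:eps}
The bounds above are locally uniform in $(\beta_1,\dots,\beta_m)\in\mathbb C^m$, so \eqref{eq:liu} is analytic in the $\beta_\ell$. Hence for fixed large $L$, the conditional joint tail probabilities in Theorem \ref{thm:main} (b) do have a limit as $\epsilon\downarrow0$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BBD} J.~Baik, R.~Buckingham and J.~DiFranco. Asymptotics of Tracy-Widom distributions and the total integral of a Painlev\'e II function. \emph{Comm. Math. Phys.} 280 (2008), 463--497.

\bibitem{CH} I.~Corwin and A.~Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195 (2014), 441--508.

\bibitem{DOV} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022), 201--285.

\bibitem{EJS} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285.

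\bibitem{GH} S.~Ganguly and M.~Hegde. Sharp upper tail behavior of line ensembles via the tangent method. arXiv:2208.08922.

\bibitem{GHZ} S.~Ganguly, M.~Hegde and L.~Zhang. Brownian bridge limit of path measures in the upper tail of KPZ models. arXiv:2311.12009.

\bibitem{Ham} A.~Hammond. Brownian regularity for the Airy line ensemble, and multi-polymer watermelons in Brownian last passage percolation. \emph{Mem. Amer. Math. Soc.} 277 (2022).

\bibitem{LLY} Y.~Liu, Z.~Liu and H.~Ying. Edge behavior of the KPZ fixed point under upper-tail conditioning. arXiv:2611.22770.

\bibitem{Liu} Z.~Liu. Multipoint distribution of TASEP. \emph{Ann. Probab.} 50 (2022), 1255--1321.

\bibitem{LMT} Z.~Liu, C.~Ma and T.~Tripathi. Limiting one-point fluctuations of the geodesic in the directed landscape near the endpoints when the geodesic length goes to infinity. arXiv:2509.02524.

\bibitem{LW} Z.~Liu and Y.~Wang. A conditional scaling limit of the KPZ fixed point with height tending to infinity at one location. \emph{Electron. J. Probab.} 29 (2024). arXiv:2208.12215.

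\bibitem{LZ} Z.~Liu and R.~Zhang. An upper tail field of the KPZ fixed point. arXiv:2501.00932.

\bibitem{MQR} K.~Matetski, J.~Quastel and D.~Remenik. The KPZ fixed point. \emph{Acta Math.} 227 (2021), 115--203.

\bibitem{NQR} M.~Nica, J.~Quastel and D.~Remenik. One-sided reflected Brownian motions and the KPZ fixed point. \emph{Forum Math. Sigma} 8 (2020), e63.

\bibitem{Rains} E.~M.~Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082.

\bibitem{TW} C.~A.~Tracy and H.~Widom. Level-spacing distributions and the Airy kernel. \emph{Comm. Math. Phys.} 159 (1994), 151--174.

\end{thebibliography}

\end{document}
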